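\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amssymb,latexsym}
\renewcommand{\P}{{\mathbb P}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\PP}{{\mathbf P}}
\newcommand{\EE}{{\mathbf E}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\cU}{{\mathcal U}}
\newcommand{\cV}{{\mathcal V}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\1}{{\mathbf 1}}
\renewcommand{\d}{{\rm d}}
\newcommand{\per}{{\rm per}}
\newcommand{\hor}{{\rm hor}}
\newcommand{\ver}{{\rm ver}}
\newcommand{\pf}[1]{\noindent{\bf Proof of Lemma \ref{#1}\,\,}}
\newcommand{\epf}{\hfill$\Box$\medskip}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\numberwithin{equation}{section}

\begin{document}
\title{Sharp and Dimension-Free Sprinkled Decoupling\\ for Hammersley's Process}
\author{Claude}
\date{Autonomous unpublished manuscript}
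\maketitle

\begin{abstract}
We prove a sprinkled decoupling inequality for the stationary Hammersley process in which the two space-time boxes may have any size. For sprinkling $\epsilon$ and boxes at distance $d$ the error is at most $C\epsilon^{-1}e^{-c\epsilon^3d}$, and only one of the two functions has to be monotone. The inequality of Pimentel and Viveros \cite{PiVi} has error $10e^{-c\epsilon^4d}$ and requires perimeters of order at most $\epsilon d$. For such boxes we remove the factor $\epsilon^{-1}$ and show that the exponent $\epsilon^3d$ is optimal. As an application, a random walk on top of the process has an asymptotic velocity at every density, with at most one exception.
\end{abstract}

\section{Models and Results}
\subsection{Introduction}
When correlations decay slowly, events in distant regions need not be close to independent. Sprinkling repairs this at the price of a small change of parameter. If $B$ is monotone and $\lambda'$ is slightly more favourable to $B$ than $\lambda$, one may hope that
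\[
\P^\lambda(A\cap B)\leq\P^\lambda(A)\,\P^{\lambda'}(B)+\text{error}.
\]
Inequalities of this kind underlie the multiscale analysis of random interlacements \cite{PoTe,Sz}. For Gaussian vectors, Muirhead \cite{Mu} obtained one that is \emph{dimension-free}: its error does not involve the size of the regions.

Among conservative particle systems, sprinkled decoupling is known for independent walks \cite{HHSST}, symmetric exclusion \cite{BaTe,CKR}, zero-range processes \cite{BHO} and Hammersley's process \cite{PiVi}. The usual proof couples two copies of the system so that the denser one covers the other throughout a box. In a very wide box such a coupling fails somewhere, and as far as we know all existing inequalities for these systems either restrict the size of the boxes or pay for it in the error. Our main purpose is to remove this dependence for Hammersley's process. This would be impossible without sprinkling, because the number of particles in a very long interval hardly changes in a bounded time.

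In Hammersley's process \cite{AlDi,Ha}, a Poisson cloud of space-time clocks acts on a configuration of particles on $\R$. A clock at $(x,t)$ pulls to $x$, at time $t$, the first particle on its right. The Poisson process of any intensity $\lambda$ is invariant, and perturbations of it travel at the characteristic velocity $\lambda^{-2}$. Changing the density by $\epsilon$ displaces a characteristic by about $\epsilon d$ in time $d$. Characteristics fluctuate on the scale $d^{2/3}$ with cubic exponential tails, which suggests the exponent $(\epsilon d/d^{2/3})^3=\epsilon^3d$. We obtain this exponent for boxes of all sizes (Theorem \ref{Main}) and prove that it cannot be improved (Theorem \ref{Sharp}).

\paragraph{Random Walk in Dynamic Random Environment}
Pimentel and Viveros used their inequality to show that, in suitable ranges of densities, a walk driven by Hammersley's process stays on one side of the characteristic line. They list the existence of a velocity as a conjecture. We prove it for all densities but possibly one (Theorem \ref{Velocity}).

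\subsection{Hammersley's Process}
Let $\P^\lambda$ be the law of the stationary process $(\eta_t)_{t\in\R}$ of density $\lambda$. We encode a trajectory by its height function $h:\R^2\to\ZZ$, which is right-continuous, non-decreasing in each variable, and defined up to an additive constant. The increment $h(y,t)-h(x,t)$ equals $\eta_t((x,y])$, and $h(x,t)-h(x,s)$ counts the particles that cross $x$ during $(s,t]$.

Given a box $B=[x,y]\times[s,t]$, write $h\preceq h'$ on $B$ if $h'-h$ is non-decreasing in space and non-increasing in time on $B$. A measurable function $f$ has \emph{support} in $B$ if it is determined by the increments of $h$ in $B$. It is \emph{non-decreasing} if $h\preceq h'$ on $B$ implies $f(h)\leq f(h')$, and \emph{non-increasing} if $-f$ is non-decreasing. Functions of the particle positions that are monotone under addition of particles, which are the ones considered in \cite{PiVi}, are monotone in this sense.

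If $d_h$ and $d_v$ are the horizontal and vertical distances between two boxes, we put
\[
\d_\lambda(B_1,B_2)=\lambda d_h+d_v/\lambda,\qquad \per_\lambda(B)=\lambda(y-x)+(t-s)/\lambda .
\]

\begin{thm}\label{Main}
There are universal constants $c,C>0$ with the following property. Let $\epsilon=|\log(\lambda'/\lambda)|\in(0,1]$, let $B_1,B_2$ be any boxes with $d=\d_\lambda(B_1,B_2)>0$, and let $f_i$ take values in $[0,1]$ and have support in $B_i$. If $\lambda'>\lambda$ and $f_2$ is non-decreasing, or if $\lambda'<\lambda$ and $f_2$ is non-increasing, then
\begin{equation}\label{MainIneq}
\E^\lambda[f_1f_2]\leq\E^\lambda[f_1]\,\E^{\lambda'}[f_2]+C\min\left\{\frac1\epsilon\,,\,1+\frac{\per_\lambda(B_2)}{\epsilon d}\right\}e^{-c\epsilon^3d}.
\end{equation}
\end{thm}

For densities in a compact interval, our $\epsilon$, $d$ and $\per_\lambda$ are comparable to the corresponding quantities in Theorem 1 of \cite{PiVi}. That theorem assumes that both functions are monotone and that $d>C\epsilon^{-1}(\per(B_1)+\per(B_2))$, and its error is $10e^{-c\epsilon^4d}$. Under these assumptions the minimum in \eqref{MainIneq} is bounded, so our error is $Ce^{-c\epsilon^3d}$. The same bound holds \emph{for all boxes} once $\epsilon^3d\geq C\log(1/\epsilon)$. For small $\epsilon$ this includes the whole range $\epsilon^4d\gtrsim1$ in which the earlier inequality is informative.

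The exponent is optimal, even for the functions and boxes allowed in \cite{PiVi}.

\begin{thm}\label{Sharp}
For every $\alpha\in(0,1]$ there is $C_\alpha<\infty$ such that the following holds. If $\lambda'=\lambda e^\epsilon$ with $\epsilon\in(0,1/10]$, and $t\geq C_\alpha\epsilon^{-3}$, then there are boxes with $t\leq\d_\lambda(B_1,B_2)\leq2t$ and $\per_\lambda(B_i)=\alpha\epsilon t$, and increasing events $A_i$ depending on the particle positions in $B_i$, such that
\[
\P^\lambda(A_1\cap A_2)\geq\P^\lambda(A_1)\,\P^{\lambda'}(A_2)+e^{-C_\alpha\epsilon^3t}.
\]
\end{thm}

We do not know whether the minimum in \eqref{MainIneq} can be replaced by a constant. This matters only for large boxes in the window $1\lesssim\epsilon^3d\lesssim\log(1/\epsilon)$.

\subsection{Random Walk on Top of Hammersley's Process}
Fix $0<p_\circ<p_\bullet<1$ and let $I_x=(x-1/2,x+1/2)$. The walk $(X_n)_{n\geq0}$ starts at $0$ and makes nearest-neighbour steps on $\ZZ$. At time $n$ it steps to the right with probability $p_\bullet$ if $\eta_n(I_{X_n})>0$, and with probability $p_\circ$ otherwise. Let $\PP^\lambda$ be the joint law of the environment and the walk.

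\begin{thm}\label{Velocity}
There is a non-decreasing function $v:(0,\infty)\to[-1,1]$ such that for all $\lambda,\delta>0$ and suitable $c,C>0$,
\begin{equation}\label{Deviation}
\PP^\lambda\big(X_n/n\notin[v(\lambda-)-\delta,\,v(\lambda+)+\delta]\big)\leq Ce^{-cn^{1/8}}\quad\text{for all }n\geq1.
\end{equation}
Moreover, $v$ is continuous at every $\lambda$ with $\lambda^{-2}\notin[v(\lambda-),v(\lambda+)]$. Consequently, $X_n/n\to v(\lambda)$ holds $\PP^\lambda$-almost surely for every $\lambda>0$, with at most one exception.
\end{thm}

We leave open what happens at the exceptional density, where $v$ crosses the characteristic velocity. Analogous theorems are known for symmetric exclusion \cite{HKT,CKR} and for independent walks with a drift \cite{CKP}. For asymmetric exclusion and zero-range environments, a law of large numbers is known under a ballisticity assumption \cite{ABHS}. Conchon-Kerjan and Palaniappan \cite{CKP} also treat a class of lattice environments satisfying quenched coupling conditions, outside a countable set of densities. The first half of our proof follows their strategy, with Theorem \ref{Main} in place of those conditions.

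\subsection{Overview of the Paper}
Section 2 contains the proofs of Theorems \ref{Main} and \ref{Sharp}. For small boxes, we insert the exit-point method of Emrah, Janjigian and Sepp\"al\"ainen \cite{EJS} into the coupling of \cite{PiVi}. The size-independent bound needs a different argument. We change the density of the initial configuration one block at a time, in an order that makes the boundary between the two densities a shock. With high probability the shock erases everything about the current block except its number of particles (Lemma \ref{Shock}). A supermartingale estimate then controls the total effect of the exceptions, however many blocks there are (Lemma \ref{Martingale}). Theorem \ref{Velocity} is proved in Section 3, and the appendix collects the facts about Poisson processes that we need. The constants $c,C$ may change from line to line, and in Section 2 they are universal.

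\section{Sprinkled Decoupling for Hammersley's Process}
\subsection{Graphical Construction and Last-Passage Percolation}
The clocks form a Poisson process of intensity one in the plane. Write $p\leq q$ for the coordinatewise order, and $p\searrow q$ if $q$ lies weakly southeast of $p$. Thus $h\preceq h'$ means that $h'-h$ is non-decreasing along $\searrow$.

For $u=(z,s)\leq p=(x,t)$, let $L(u,p)$ be the length of a longest chain of clocks in $(z,x]\times(s,t]$ that increases strictly in both coordinates. Joining $u$, the points of such a chain and $p$ by segments gives a geodesic. For $u\leq o\leq p$ we have $L(u,p)\geq L(u,o)+L(o,p)$, with equality if $o$ is on a geodesic. Suppose that $u\searrow u'$, $p\searrow q$, $u\leq q$ and $u'\leq p$. Then geodesics from $u$ to $q$ and from $u'$ to $p$ meet, and exchanging their second parts gives
\begin{equation}\label{Crossing}
L(u,q)+L(u',p)\leq L(u,p)+L(u',q).
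\end{equation}

For a box $R=[x_0,x_1]\times[t_0,t_1]$, let $\partial R$ be the union of its bottom and left sides. Given finite counting measures $\sigma$ on $(x_0,x_1]$ (the sources) and $\tau$ on $(t_0,t_1]$ (the sinks), set $h(x,t_0)=\sigma((x_0,x])$, $h(x_0,t)=\tau((t_0,t])$ and
\begin{equation}\label{Variational}
h(p)=\max\{h(u)+L(u,p):u\in\partial R,\ u\leq p\},\qquad p\in R.
\end{equation}
Splitting a geodesic where it enters a smaller box shows that \eqref{Variational} also holds with $R$ replaced by any sub-box.

We use three results of Cator and Groeneboom \cite{CaGr}, the last two being their Burke theorem.
\begin{itemize}
\item[(B1)] Under $\P^\lambda$, the increments of $h$ in $R$ are given by \eqref{Variational}, where the sources, sinks and clocks are independent Poisson processes of intensities $\lambda$, $1/\lambda$ and $1$.
\item[(B2)] The increments of $h$ along the top and right sides of $R$ are independent Poisson processes of intensities $\lambda$ and $1/\lambda$.
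\item[(B3)] The space-time picture is invariant in law under a half-turn. That is, the right-continuous version of $p\mapsto-h(-p)$ again has law $\P^\lambda$.
\end{itemize}
The half-turn preserves $\preceq$. By (B1), the scaling $(x,t)\mapsto(ax,t/a)$ sends $\P^\lambda$ to $\P^{\lambda/a}$ and preserves $\preceq$, while exchanging the coordinates sends $\P^\lambda$ to $\P^{1/\lambda}$ and reverses $\preceq$. All three maps preserve $\epsilon$, $\d_\lambda$ and $\per_\lambda$.

\subsection{Domination via Exit Points}
We first recall why the process is attractive.

\begin{lem}\label{Monotone}
If $h$ and $h'$ are built on $R$ from the same clocks, with $\sigma\leq\sigma'$ and $\tau\geq\tau'$, then $h\preceq h'$ on $R$.
\end{lem}

\pf{Monotone}
Let $p\searrow q$, and let $u,u'\in\partial R$ be maximizers in \eqref{Variational} for $h(q)$ and $h'(p)$, respectively. Then
\[
h(q)+h'(p)=h(u)+h'(u')+L(u,q)+L(u',p).
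\]
If $u\searrow u'$, we bound the last two terms by \eqref{Crossing}. Otherwise $u'\searrow u$, and the hypothesis gives $h(u)+h'(u')\leq h(u')+h'(u)$. In both cases \eqref{Variational} yields $h(q)+h'(p)\leq h(p)+h'(q)$.
\epf

Consider now the process in the quadrant $[0,\infty)^2$. Let $h^\hor$ be the height obtained by deleting the sinks, and $h^\ver$ the height obtained by deleting the sources. Deleting both gives $L_0(p)=L(0,p)$. By \eqref{Variational} and Lemma \ref{Monotone},
\[
h=\max\{h^\hor,h^\ver\},\qquad h^\ver\preceq L_0\preceq h^\hor .
\]
In particular $h^\hor-h^\ver$ is non-decreasing along $\searrow$, and we obtain the familiar comparison principle (see \cite{CaPi,PiVi}):
\begin{equation}\label{Comparison}
\begin{aligned}
h(p)=h^\hor(p)\ &\Longrightarrow\ h=h^\hor\text{ and }L_0\preceq h\text{ southeast of }p,\\
h(p)=h^\ver(p)\ &\Longrightarrow\ h=h^\ver\text{ and }h\preceq L_0\text{ northwest of }p.
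\end{aligned}
\end{equation}
The next lemma is the Poisson version of the exit-point bound of \cite{EJS}. It is proved by their method, which rests on an identity going back to Rains \cite{Ra}.

\begin{lem}\label{Exit}
Let the density be $e^\theta$, let $p=(x,t)$ with $x,t>0$, and put $\theta_0=\frac12\log(t/x)$. Outside an event of probability at most $\exp(-\sqrt{xt}\,|\theta-\theta_0|^3/8)$, we have $h(p)=h^\hor(p)$ if $\theta\geq\theta_0$, and $h(p)=h^\ver(p)$ if $\theta\leq\theta_0$.
\end{lem}

\pf{Exit}
By exchanging the coordinates we may assume $\theta\geq\theta_0$. Let $H^{a,b}$ be the height at $p$ when the sources have intensity $e^a$ and the sinks have intensity $e^{-b}$, all coupled monotonically with the same clocks. Let $N$ be the number of sources in $(0,x]$. When $a=b$, the variable $H^{b,b}-N$ is Poisson with mean $te^{-b}$, by (B2). Changing the intensity of the sources from $e^a$ to $e^b$ therefore gives
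\begin{equation}\label{Rains}
\E\big[e^{(b-a)H^{a,b}}\big]=e^{(e^b-e^a)x}\,\E\big[e^{(b-a)(H^{b,b}-N)}\big]=\exp\int_a^b m(u)\,du,
\end{equation}
where $m(u)=xe^u+te^{-u}=2\sqrt{xt}\cosh(u-\theta_0)$.

Put $s=(\theta-\theta_0)/2$ and $b=\theta_0+s$. The inequality $h^\ver(p)>h^\hor(p)$ survives the addition of sinks and the removal of sources, so it implies $H^{\theta_0,b}=H^{\theta,b}$. By Cauchy--Schwarz and \eqref{Rains}, its probability is at most
\[
\E\big[e^{s(H^{\theta_0,b}-H^{\theta,b})/2}\big]\leq\exp\left(\frac12\int_{\theta_0}^bm-\frac12\int_b^\theta m\right)=e^{-\sqrt{xt}\,(\sinh2s-2\sinh s)} .
\]
Finally, $\sinh2s-2\sinh s=2\sinh s\,(\cosh s-1)\geq s^3$.
\epf

As in \cite{CaPi,BBS}, it follows that the increments of $L_0$ are locally close to stationary ones.

\begin{lem}\label{Increments}
For $\beta\in(0,1/2]$ and $t>0$, with probability at least $1-Ce^{-c\beta^3t}$,
\[
|L_0(y,t)-L_0(x,t)-(y-x)|\leq10\beta^2t\quad\text{whenever }(1-\beta)t\leq x\leq y\leq(1+\beta)t.
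\]
\end{lem}

\pf{Increments}
Apply Lemma \ref{Exit} with $\theta=2\beta$ at $((1-\beta)t,t)$, where $\theta_0\leq\beta$, and with $\theta=-2\beta$ at $((1+\beta)t,t)$, where $\theta_0\geq-\beta/2$. By \eqref{Comparison}, with probability at least $1-2e^{-c\beta^3t}$ the increments in question lie between those of two Poisson processes of intensities $e^{\pm2\beta}$.

These intensities are within $4\beta$ of one and the interval has length $2\beta t$, so the mean increments are within $8\beta^2t$ of $y-x$. By \eqref{Maximal}, each process stays within $\beta^2t$ of its mean on this interval with probability at least $1-2e^{-\beta^3t/14}$.
\epf

\subsection{Loss of Memory at a Shock}\label{SecShock}
Fix $\epsilon\in(0,1]$ and a time $g\geq1080/\epsilon$, and set
\[
\ell=\lfloor\epsilon g/1080\rfloor,\qquad r=\epsilon\ell/24 .
\]
Among the finite counting measures $\xi$ on $(0,\ell]$ we distinguish the \emph{sparse} and the \emph{thick} ones,
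\begin{align*}
\cS&=\{\xi:\ \xi((0,z])\leq(1-\epsilon/6)z+r\ \text{ for all }z\in[0,\ell]\},\\
\cT&=\{\xi:\ \xi([\ell-z,\ell])\geq(1+\epsilon/6)z-r\ \text{ for all }z\in[0,\ell]\}.
\end{align*}
A sparse configuration has at most $\ell-3r$ points, and a thick one has at least $\ell+3r$. Call $\xi$ \emph{balanced} if it has exactly $\ell$ points and $\xi((0,z])\leq z+r$ for all $z$. Then
\begin{equation}\label{Balance}
\begin{gathered}
\text{every }\xi\in\cS\text{ is contained in a balanced configuration,}\\
\text{every }\xi\in\cT\text{ contains a balanced configuration.}
\end{gathered}
\end{equation}
Indeed, in the first case add the missing points at $\ell$. In the second keep the $\ell$ rightmost points, so that at least $\ell-z-r$ of them lie in $(z,\ell]$. We use the same terms for other intervals of length $\ell$, by translation.

Geodesics keep away from the initial position of a shock; see for instance \cite{FeNe}. We need a version of this fact that holds simultaneously for all admissible boundary data.

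\begin{lem}\label{Shock}
There is an event $\cE$, depending only on the clocks, with $\P(\cE^c)\leq Ce^{-c\epsilon^3g}$, on which the following holds. Let $R$ be a box whose bottom side contains $[-\ell,2\ell]\times\{0\}$. Take two sets of sources and sinks that agree outside $(0,\ell]\times\{0\}$. Suppose that the sources are sparse on $(-\ell,0]$, thick on $(\ell,2\ell]$, and in both cases balanced on $(0,\ell]$. Then the two height functions agree at all times $t\geq g$.
\end{lem}

\pf{Shock}
Put $p^*=(g,g)$ and $\psi(z)=L((z,0),p^*)+z$. Let $\cE$ be the event that $\psi$ oscillates by at most $2r$ on $[-\ell,2\ell]$. The map $u\mapsto p^*-u$ preserves the law of the clocks and almost surely turns $L((z,0),p^*)$ into the left limit of $L_0(\cdot,g)$ at $g-z$. So Lemma \ref{Increments} applies with $\beta=3\ell/g\in[\epsilon/720,\epsilon/360]$. Since $10\beta^2g=30\beta\ell\leq2r$, it gives the stated bound on $\P(\cE^c)$.

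Let $h$ be either of the two height functions and put $\varphi(z)=h(z,0)-h(0,0)-z$. The hypotheses give $\varphi\leq r$ on $[0,\ell]$, $\varphi(-\ell)\geq3r$ and $\varphi(2\ell)\geq3r$. On $\cE$ we therefore have $\varphi(z)+\psi(z)\leq\varphi(z')+\psi(z')$ for $z\in[0,\ell]$ and $z'\in\{-\ell,2\ell\}$. In other words,
\begin{equation}\label{Beaten}
h(z,0)+L((z,0),p)\leq h(z',0)+L((z',0),p)
\end{equation}
holds at $p=p^*$. By \eqref{Crossing}, inequality \eqref{Beaten} with $z'=-\ell$ extends to all $p=(x,g)$ with $z\leq x\leq g$. With $z'=2\ell$ it extends to all $p=(x,g)$ with $x\geq g$.

Hence, at time $g$, the segment $[0,\ell]\times\{0\}$ can be omitted from the maximum in \eqref{Variational}. Off this segment the two boundary heights coincide, because both configurations have $\ell$ points in $(0,\ell]$. So the heights agree at time $g$. They also agree on the left side of $R$, and hence at all later times.
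\epf

\subsection{A Dimension-Free Supermartingale Bound}
This subsection does not involve the dynamics. Let $S$ be a measurable space with a partial order, and write $PG$ for $\int G\,dP$. We say that a probability measure $Q$ is \emph{between} $P$ and $P'$ if $PG\leq QG\leq P'G$ for every bounded non-decreasing $G$.

\begin{lem}\label{Martingale}
Let $P,P'$ be probability measures on $S$, let $\cU,\cV\subseteq S$ be measurable, and let $\epsilon\in(0,1]$ and $\delta\in(0,1/2]$. Let $F(\xi_0,\dots,\xi_{n+1})\in[0,1]$ be measurable and non-decreasing in each variable. Assume the following.
\begin{itemize}
\item[(a)] $P[\phi\,(G-P'G)]\leq0$ for every bounded non-decreasing $G$ and every measurable $\phi:S\to[1,e^\epsilon]$.
\item[(b)] There are probability measures $Q,Q'$ between $P$ and $P'$ such that $P\leq\delta Q$ on $\cU^c$ and $P'\leq\delta Q'$ on $\cV^c$.
\item[(c)] If $1\leq i\leq n$, $\xi_{i-1},\xi_i\in\cU$ and $\xi_i',\xi_{i+1}\in\cV$, then
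\[
F(\dots,\xi_{i-1},\xi_i,\xi_{i+1},\dots)\leq F(\dots,\xi_{i-1},\xi_i',\xi_{i+1},\dots)+\delta .
\]
\end{itemize}
For $-1\leq i\leq n$, let $M_i$ be obtained from $F$ by integrating each of $\xi_{i+1},\dots,\xi_{n+1}$ against $P'$. If the $\xi_j$ are independent with law $P$, then
\[
\E[(M_n-M_0)_+]\leq6\delta/\epsilon .
\]
\end{lem}

\pf{Martingale}
Fix $1\leq i\leq n$ and $\xi_0,\dots,\xi_{i-1}$, and regard $M_i$ as a non-decreasing function $G$ of $\xi_i$. Then $M_{i-1}=P'G$. The drift $D_i=P'G-PG$ is non-negative, and
\begin{equation}\label{Drift}
\sum_{i=1}^n\E D_i=\E M_0-\E M_n\leq1 .
\end{equation}
We shall bound $M_i-M_{i-1}$ by $A_i+W_i$, where $A_i$ is small and $W_i\geq0$ is paid for by the drift.

\emph{Step 1: the case $\xi_{i-1}\notin\cU$.} Put $A_i=0$ and $W_i=(M_i-M_{i-1})_+$. Taking $\phi=1+(e^\epsilon-1)\1_{\{G>P'G\}}$ in (a) gives $P[(G-P'G)_+]\leq D_i/\epsilon$. Next, $D_i=M_{i-1}-PG$ is a difference of two non-decreasing functions of $\xi_{i-1}$. Since $D_i\geq0$ and $Q$ is between $P$ and $P'$, hypothesis (b) gives
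\[
\E\big[D_i\1_{\{\xi_{i-1}\notin\cU\}}\big]\leq\delta\,\E\int(M_{i-1}-PG)\,Q(d\xi_{i-1})\leq\delta\,(\E M_{i-2}-\E M_i).
\]
The right-hand side telescopes, so
\begin{equation}\label{BadSum}
\sum_{i=1}^n\E\big[W_i\1_{\{\xi_{i-1}\notin\cU\}}\big]\leq2\delta/\epsilon .
\end{equation}

\emph{Step 2: the case $\xi_{i-1}\in\cU$.} By (b), $P'(\cV^c)\leq\delta$. Integrating (c) then gives $G(\xi)\leq G(\xi')+2\delta$ for all $\xi\in\cU$ and $\xi'\in\cV$. Let $a$ be the $P'$-essential infimum of $G$ on $\cV$, and write $G=G^0+G^+-G^-$ with
\[
G^+=(G-a-2\delta)_+,\qquad G^-=(a-G)_+,\qquad a\leq G^0\leq a+2\delta .
\]
The functions $G^0$, $G^+$ and $-G^-$ are non-decreasing. Moreover $G^+$ vanishes on $\cU$, and $G^-$ vanishes $P'$-almost everywhere on $\cV$. By (b),
\[
PG^+\leq\delta\,QG^+\leq\delta\,P'G^+,\qquad P'G^-\leq\delta\,Q'G^-\leq\delta\,PG^- .
\]
Consequently
\[
D_i\geq(P'G^+-PG^+)+(PG^--P'G^-)\geq(\delta^{-1}-1)(PG^++P'G^-).
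\]
Put $A_i=G^0(\xi_i)-P'G^0$ and $W_i=G^+(\xi_i)+P'G^-$. Then $M_i-M_{i-1}\leq A_i+W_i$, and the conditional mean of $W_i$ is at most $2\delta D_i$. By \eqref{Drift},
\begin{equation}\label{GoodSum}
\sum_{i=1}^n\E\big[W_i\1_{\{\xi_{i-1}\in\cU\}}\big]\leq2\delta .
\end{equation}

\emph{Step 3: the sum of the $A_i$.} Let $\kappa=\epsilon/(2\delta)$. For $0\leq s\leq\kappa$, the function $\phi=e^{s(G^0-a)}$ takes values in $[1,e^\epsilon]$. The derivative of $s\mapsto P[e^{s(G^0-P'G^0)}]$ is a positive multiple of $P[\phi\,(G^0-P'G^0)]$, which is non-positive by (a). Thus $\E[e^{\kappa A_i}\mid\xi_0,\dots,\xi_{i-1}]\leq1$ in both cases. Since $y_+\leq e^{\kappa y}/\kappa$,
\[
\E\Big[\Big(\sum_{i=1}^nA_i\Big)_+\Big]\leq\frac1\kappa\,\E\big[e^{\kappa\sum_iA_i}\big]\leq\frac{2\delta}\epsilon .
\]
Adding \eqref{BadSum} and \eqref{GoodSum} completes the proof.
\epf

\subsection{Proof of Theorem \ref{Main}}
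Exchanging the coordinates interchanges the two cases of the theorem, so we may assume $d_v/\lambda\geq d/2$. By (B3) we may assume that $B_1$ is below $B_2$; taking right-continuous versions only requires an arbitrarily small enlargement of the boxes. After a scaling and a translation,
\[
\{\lambda,\lambda'\}=\{e^{-\epsilon/2},e^{\epsilon/2}\},\quad B_1\subseteq[0,\infty)\times(-\infty,0],\quad B_2\subseteq[0,\infty)\times[g,\infty),
\]
where $g=d/4$. We prove the two bounds contained in \eqref{MainIneq} separately.

\paragraph{The bound for small boxes}
In a large box above time $0$, run the original process together with a stationary process of density $\lambda'$ that has the same clocks and independent sources and sinks. The second process is independent of $f_1$. Denote by $h^\pm$ the process of density $e^{\pm\epsilon/2}$. By the monotonicity of $f_2$, it suffices to bound the probability that $h^-\preceq h^+$ fails on $B_2$. By Lemma \ref{Monotone}, it is enough to check this relation on $\partial B_2$.

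Cover $\partial B_2$ by at most $C(1+\per_\lambda(B_2)/(\epsilon d))$ horizontal or vertical segments of length at most $\epsilon g/2$. Take one of them, with endpoints $p=(x,t)\searrow q$, and work in the quadrant with corner $o=(x-t,0)$. Relative to $o$, both coordinates of $p$ and $q$ are at least $g$. We have $\theta_0=0$ at $p$ and $\theta_0\geq-\epsilon/4$ at $q$. Apply Lemma \ref{Exit} to $h^+$ at $p$ and to $h^-$ at $q$. By \eqref{Comparison}, $h^-\preceq L(o,\cdot)\preceq h^+$ on the segment with probability at least $1-2e^{-\epsilon^3g/512}$. A union bound over the segments gives the second term of the minimum in \eqref{MainIneq}.

\paragraph{The bound for arbitrary boxes}
Take $\ell,r,\cS,\cT,\cE$ from Section \ref{SecShock} and put
\[
\delta=\max\{e^{-\epsilon r/2},\P(\cE^c)\}\leq Ce^{-c\epsilon^3g}.
\]
If $g<1080/\epsilon$ or $\delta>1/2$, then $\epsilon^3g$ is bounded and the claim is trivial for large $C$. Otherwise choose $n$ and $T$ such that both boxes lie in $[0,n\ell]\times[-T,T]$. Let $R=[-\ell,(n+1)\ell]\times[0,T]$, and let $\xi_i$ be the restriction of $\eta_0$ to $((i-1)\ell,i\ell]$, for $0\leq i\leq n+1$.

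Under $\P^\lambda$ the $\xi_i$ are independent Poisson processes, and the sinks and clocks of $R$ are independent of $(f_1,\xi_0,\dots,\xi_{n+1})$. Furthermore,
\begin{equation}\label{LeftBlock}
\xi_0\ \text{ is independent of }\ (f_1,\xi_1,\dots,\xi_{n+1}).
\end{equation}
To see this, apply (B2) to $[-\ell,0]\times[-T,0]$. The top increments of that box form $\xi_0$. The variables on the right of \eqref{LeftBlock} are functions of its right increments and of the sources and clocks in $(0,(n+1)\ell]\times[-T,0]$.

Let $F(\xi_0,\dots,\xi_{n+1})$ be the expectation of $f_2$ when $R$ has these sources, Poisson clocks, and Poisson sinks of intensity $1/\lambda'$. By Lemma \ref{Monotone}, changing the intensity of the sinks from $1/\lambda$ to $1/\lambda'$ can only increase this expectation. Hence
\begin{equation}\label{Reduce}
\E^\lambda[f_1f_2]\leq\E^\lambda[f_1F].
\end{equation}
Let $P$ and $P'$ be the Poisson laws of intensities $\lambda$ and $\lambda'$ on a block. Integrating all variables of $F$ against $P'$ gives $\E^{\lambda'}[f_2]$. Note also that $F$ does not depend on $\xi_{n+1}$, since $B_2$ lies to the left of that block.

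Suppose that $\lambda'>\lambda$. Order configurations by inclusion and take $\cU=\cS$, $\cV=\cT$. Then $F$ is non-decreasing by Lemma \ref{Monotone}, and hypotheses (a) and (b) of Lemma \ref{Martingale} hold by Lemma \ref{Poisson} in the appendix. To check (c), use \eqref{Balance} to pick balanced configurations $\hat\xi_i\geq\xi_i$ and $\hat\xi_i'\leq\xi_i'$. The left neighbour is sparse and the right neighbour is thick, so Lemma \ref{Shock} applies to this block. Displaying only the $i$th variable,
\begin{equation}\label{CheckC}
F(\xi_i)\leq F(\hat\xi_i)\leq F(\hat\xi_i')+\P(\cE^c)\leq F(\xi_i')+\delta .
\end{equation}
Here $M_n=F$, while $M_0$ depends only on $\xi_0$ and satisfies $\E M_0\leq\E^{\lambda'}[f_2]$. By \eqref{Reduce}, \eqref{LeftBlock} and Lemma \ref{Martingale},
\begin{equation}\label{Conclude}
\E^\lambda[f_1f_2]\leq\E^\lambda[f_1M_n]\leq\E^\lambda[f_1M_0]+\E[(M_n-M_0)_+]\leq\E^\lambda[f_1]\,\E^{\lambda'}[f_2]+\frac{6\delta}\epsilon .
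\end{equation}

Suppose now that $\lambda'<\lambda$. Order configurations by reverse inclusion, take $\cU=\cT$ and $\cV=\cS$, and apply Lemma \ref{Martingale} to the blocks listed from right to left. Hypotheses (a) and (b) hold again by Lemma \ref{Poisson}. In (c) the left neighbour is still sparse and the right neighbour still thick. So \eqref{CheckC} holds with balanced $\hat\xi_i$ contained in $\xi_i$ and $\hat\xi_i'$ containing $\xi_i'$.

This time $M_0$ is the constant $\E^{\lambda'}[f_2]$, and $M_n$ is the integral of $F$ over the leftmost block against $P'$. That integral is at least the one against $P$, so \eqref{LeftBlock} gives $\E^\lambda[f_1F]\leq\E^\lambda[f_1M_n]$. Thus \eqref{Conclude} holds in this case too, and the theorem is proved.
\epf

\subsection{Proof of Theorem \ref{Sharp}}
By scaling, let $\lambda=1$. Put $w=\alpha\epsilon t$, $b=te^{-6\epsilon}$ and $a=b-w$, so that $(1-8\epsilon)t\leq a-w\leq t$. The boxes $B_1=[0,w]\times\{0\}$ and $B_2=[a,b]\times\{t\}$ have the required distance and perimeters. For a universal constant $K$ chosen below, let $y=K\epsilon^2t$ and
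\[
A_1=\{\eta_0((0,w])\geq w+y\},\qquad A_2=\{\eta_t((a,b])\geq e^{3\epsilon/2}w\}.
\]
By the choice of $C_\alpha$ we may take $\epsilon^2w=\alpha\epsilon^3t$ as large as needed. Chebyshev's inequality then gives $\P^{\lambda'}(A_2)\leq1/4$.

Work in the quadrant with corner at the origin. Apply Lemma \ref{Exit} to an auxiliary process with $\theta=2\epsilon$ at $(b,t)$, where $\theta_0=3\epsilon$. With high probability, $L_0(b,t)-L_0(a,t)$ is then at least a Poisson variable of mean $e^{2\epsilon}w$. By Chebyshev's inequality, the event
\[
\cG_1=\{L_0(b,t)-L_0(a,t)\geq e^{3\epsilon/2}w\}
\]
has probability at least $3/4$.

Next let $\Lambda=L((w,0),(a,t))$ and $Y=h(a,t)-h(w,0)-\Lambda\geq0$. Baik, Deift and Johansson \cite{BDJ} proved that the longest increasing subsequence of a uniform permutation of size $N$ has expected length $2\sqrt N+O(N^{1/6})$. Averaging over a Poisson $N$ gives $\E\Lambda\geq2\sqrt{(a-w)t}-Ct^{1/3}$. Since $\E[h(a,t)-h(w,0)]=a-w+t$,
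\[
\E Y\leq(\sqrt t-\sqrt{a-w})^2+Ct^{1/3}\leq C\epsilon^2t .
\]
By the inequalities of Markov and Chebyshev, we can fix $K$ so that $h(w,0)+Y\leq w+y$ with probability at least $3/4$. As $h^\ver\leq h$, the event
\[
\cG_2=\{h^\ver(a,t)\leq w+y+\Lambda\}
\]
has probability at least $3/4$ too.

The event $\cG_1\cap\cG_2$ depends only on the sinks and clocks, so it is independent of $A_1$. On $A_1\cap\cG_2$ we have $h^\hor(a,t)\geq w+y+\Lambda\geq h^\ver(a,t)$. By \eqref{Comparison}, it follows that $A_1\cap\cG_1\cap\cG_2\subseteq A_2$. Therefore
\[
\P^1(A_1\cap A_2)-\P^1(A_1)\,\P^{\lambda'}(A_2)\geq\P^1(A_1)/4 .
\]
A Poisson variable of mean $w+2y$ exceeds $w+y$ with probability at least $1/2$. The density of its law with respect to the Poisson law of mean $w$ has second moment $e^{4y^2/w}$. By Cauchy--Schwarz,
\[
\P^1(A_1)\geq\tfrac14e^{-4y^2/w}=\tfrac14e^{-4K^2\epsilon^3t/\alpha},
\]
which proves the theorem.
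\epf

\section{Multiscale Analysis for the Random Walk}
We construct walks from all points $(x,i)\in\ZZ^2$ with $x+i$ even, using independent uniform variables attached to these points. A walk steps to the right when the uniform variable at its position is at most $p_\bullet$ or $p_\circ$, according to the environment there. Let $Z^{x,i}_j$ be the displacement after $j$ steps from $(x,i)$. Walks started at the same time stay ordered, and $Z_j^{x,i}$ is a non-decreasing function of the environment.

Put $u_m(\lambda)=\EE^\lambda[X_m]/m$. This function is non-decreasing by Lemma \ref{Monotone}. It is continuous, because $X_m$ depends on Poisson processes in a bounded set only. In this section constants may depend on $p_\bullet$, $p_\circ$, $\delta$ and a compact interval $J$ of densities.

\subsection{Existence of the Velocity}
The following lemma compares the walk with one whose environment is renewed periodically, as in \cite{CKR,CKP}.

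\begin{lem}\label{Scales}
Let $\lambda\in J$, let $N$ and $m$ be positive integers with $N^{1/3}\leq m\leq N^{2/3}$, and put $\epsilon=N^{-1/24}$. With $\PP^\lambda$-probability at least $1-Ce^{-cN^{1/8}}$,
\[
u_m(\lambda e^{-\epsilon})-CN^{-1/12}\leq X_N/N\leq u_m(\lambda e^\epsilon)+CN^{-1/12}.
\]
\end{lem}

\pf{Scales}
Let $\lambda'=\lambda e^\epsilon$, $g=\lceil N^{1/4}\rceil$, $T=m+g$ and $k=\lfloor N/T\rfloor$. Let $S_j$ be a sum of $j$ independent copies of $g+X_m$ under $\PP^{\lambda'}$. Put $a=\E S_k+N^{11/12}$ and $\phi_j(x)=\P(x+S_{k-j}>a)$, which is non-decreasing in $x$.

On $\{X_{jT}=x\}$ we have $X_{(j+1)T}\leq x+g+Z_m^{x+g,\,jT+g}$. Given the environment, let $f_1$ be the probability of $\{X_{jT}=x\}$, and let $f_2$ be the expectation of $\phi_{j+1}(x+g+Z_m^{x+g,\,jT+g})$. Then $f_2$ is non-decreasing and $\E^{\lambda'}[f_2]=\phi_j(x)$. Applying Theorem \ref{Main} and summing over $x$,
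\[
\EE^\lambda\big[\phi_{j+1}(X_{(j+1)T})\big]\leq\EE^\lambda\big[\phi_j(X_{jT})\big]+CN\epsilon^{-1}e^{-c\epsilon^3g}.
\]
Since $\epsilon^3g\geq N^{1/8}$, iteration gives $\PP^\lambda(X_{kT}>a)\leq\P(S_k>a)+Ce^{-cN^{1/8}}$. By Hoeffding's inequality, $\P(S_k>a)\leq e^{-N^{1/6}/2}$. Finally, $|X_N-X_{kT}|\leq T$ and $|\E S_k-Nu_m(\lambda')|\leq2kg+T\leq CN^{11/12}$. This proves the upper bound.

For the lower bound, restart the walk from $x-g$ and use the second case of Theorem \ref{Main} with $\lambda'=\lambda e^{-\epsilon}$.
\epf

Taking expectations in Lemma \ref{Scales} gives
\begin{equation}\label{Step}
u_N(\lambda)\leq u_m\big(\lambda e^{N^{-1/24}}\big)+CN^{-1/12}\qquad\text{for }N^{1/3}\leq m\leq N^{2/3}.
\end{equation}
Given a large $m$ and any $N>m^3$, put $N_0=N$ and $N_{j+1}=\lceil\sqrt{N_j}\rceil$, stopping at the first term that is at most $m^3$. That term exceeds $m^{3/2}$, so we can apply \eqref{Step} along the sequence and then once more to reach $m$. The sum $\sum_jN_j^{-1/24}$ tends to zero as $m\to\infty$, uniformly in $N$. Hence $\limsup_Nu_N(\lambda)\leq\liminf_mu_m(\mu)$ whenever $\lambda<\mu$. With $v=\liminf_mu_m$, this says that
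\begin{equation}\label{Limits}
v(\lambda)=\liminf_mu_m(\lambda)\leq\limsup_mu_m(\lambda)\leq v(\lambda+).
\end{equation}

Given $\lambda$ and $\delta$, choose $\lambda_1<\lambda<\lambda_2$ with $v(\lambda_1)>v(\lambda-)-\delta/2$ and $v(\lambda_2+)<v(\lambda+)+\delta/2$. Lemma \ref{Scales} with $m=\lceil\sqrt N\rceil$, together with \eqref{Limits} and the monotonicity of $u_m$, proves \eqref{Deviation}. It also shows that \eqref{Deviation} remains true with $\PP^\mu$ in place of $\PP^\lambda$, uniformly for $\mu$ in a neighbourhood of $\lambda$.

\subsection{Lateral Decoupling}
Away from the characteristic direction no sprinkling is needed. The next lemma is a variant, for cones, of the lateral decoupling in \cite{HKT,PiVi}. Let $\mu\in J$ and $\rho=\mu^{-2}$, let $0<\delta<\min_{\lambda\in J}\lambda^{-2}$, and let $g\geq1/\delta$ be an integer. Fix one of the signs $\pm$ and put
\[
\Gamma=\{(y,s)\in\R\times\ZZ:\ s\geq g,\ \pm(y-\rho s)\geq\delta s\}.
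\]

\begin{lem}\label{Cones}
Let $f,f'\in[0,1]$ depend on finitely many of the variables $\eta_s(I_y)$, with $(y,s)\in-\Gamma$ for $f$ and $(y,s)\in\Gamma$ for $f'$. Then their covariance under $\P^\mu$ is at most $Ce^{-cg}$ in absolute value.
\end{lem}

\pf{Cones}
Work in a large box centred at the origin. Apply Lemma \ref{Exit} at the points $((\rho\pm\delta/2)s,s)$ for all integers $s\geq g$. The exceptional probabilities add up to at most $Ce^{-cg}$.

For the upper sign, \eqref{Comparison} lets us compute $f'$ from $h^\hor$ off the exceptional event. For the lower sign, we can compute it from $h^\ver$ and the process to the left of the vertical axis. In both cases this uses $\eta_0$ only on the half-line $\R_\pm$, along with the sinks and clocks above time $0$. So $\E^\mu[f'\mid\eta_0]$ is within $Ce^{-cg}$, in $L^1$, of a $[0,1]$-valued function of $\eta_0|_{\R_\pm}$.

By (B3), $\E^\mu[f\mid\eta_0]$ is equally close to a function of $\eta_0|_{\R_\mp}$. These two restrictions are independent, and $f$ and $f'$ are conditionally independent given $\eta_0$.
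\epf

\subsection{Proof of Theorem \ref{Velocity}}
We have already proved \eqref{Deviation}. To prove continuity, fix $\lambda$ with $\lambda^{-2}\notin[v(\lambda-),v(\lambda+)]$. Take the upper signs if $v(\lambda-)>\lambda^{-2}$ and the lower signs otherwise. By the uniform version of \eqref{Deviation}, there are a compact neighbourhood $J$ of $\lambda$ and a small $\delta>0$ such that
\[
\PP^\mu\big(\pm(X_j-\rho j)<2\delta j\big)\leq Ce^{-cj^{1/8}}\qquad\text{for all }\mu\in J,\ \rho=\mu^{-2}.
\]
Let $n$ be large and $g=\lceil\sqrt n\rceil$. Let $\cG$ be the event that
\[
\pm(Z^{y,i}_j-\rho j)\geq2\delta j-\delta g/2\qquad\text{for all }|y|\leq2n\text{ and }0\leq i,j\leq2n .
\]
This inequality is automatic for $j\leq cg$, so $\PP^\mu(\cG^c)\leq Cn^3e^{-cg^{1/8}}$.

Let $y_1(x)$ and $y_2(x)$ be the smallest and largest $y\in x+2\ZZ$ such that $|y-x|\leq2g$ and $\pm(y-x-2\rho g)\geq3\delta g$. On $\cG$, the point $y=X_{n+2g}$ satisfies these conditions with $x=X_n$; in particular such points exist. Put $V_k=Z_n^{y_k(X_n),\,n+2g}$. Since walks stay ordered,
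\begin{equation}\label{Sandwich}
X_n-2g+V_1\leq X_{2n+2g}\leq X_n+2g+V_2\qquad\text{on }\cG .
\end{equation}

Fix $x$ and $k$, and let $o=(x+(\rho\pm3\delta/2)g,\,n+g)$. On $\cG\cap\{X_n=x\}$, for $0\leq j\leq n$,
\begin{align*}
\pm\big(o_1-X_j-\rho(n+g-j)\big)&\geq2\delta(n-j)+\delta g,\\
\pm\big(y_k(x)+Z_j^{y_k(x),\,n+2g}-o_1-\rho(g+j)\big)&\geq2\delta j+\delta g .
\end{align*}
Thus the original walk stays in $o-\Gamma$ up to time $n$, and the walk from $(y_k(x),n+2g)$ stays in $o+\Gamma$ for $n$ steps. The second estimate holds on all of $\cG$.

Given the environment, let $f$ be the probability that the first walk stays in $o-\Gamma$ and is at $x$ at time $n$. Let $f'$ be the expectation of $(n+Z_n^{y_k(x),\,n+2g})/(2n)$ on the event that the second walk stays in $o+\Gamma$. The two walks use different uniform variables, so Lemma \ref{Cones} gives
\[
\big|\EE^\mu[\1_{\{X_n=x\}}V_k]-\PP^\mu(X_n=x)\,\EE^\mu[X_n]\big|\leq Cn\big(\PP^\mu(\cG^c)+e^{-cg}\big).
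\]
Summing over $x$ shows that $|\EE^\mu[V_k]-\EE^\mu[X_n]|\leq C$. By \eqref{Sandwich}, $|\EE^\mu[X_{2n}]-2\EE^\mu[X_n]|\leq Cg$, that is,
\[
\sup_{\mu\in J}|u_{2n}(\mu)-u_n(\mu)|\leq Cn^{-1/2}.
\]
Therefore $u_{2^k}$ converges uniformly on $J$ to a continuous function $u$. By \eqref{Limits}, $v(\mu)\leq u(\mu)\leq v(\mu+)$. Letting $\mu$ tend to $\lambda$ from either side gives $v(\lambda-)=u(\lambda)=v(\lambda+)$.

Since $v$ is non-decreasing and $\lambda^{-2}$ is strictly decreasing, at most one $\lambda$ satisfies $v(\lambda-)\leq\lambda^{-2}\leq v(\lambda+)$. At every other density, \eqref{Deviation} and the Borel--Cantelli lemma give $X_n/n\to v(\lambda)$ almost surely.
\epf

\appendix
\section{Estimates for Poisson Processes}
If $N$ is a Poisson counting process of intensity $\mu$, Doob's inequality applied to its exponential martingales gives the standard bound
\begin{equation}\label{Maximal}
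\P\Big(\sup_{0\leq z\leq w}|N_z-\mu z|\geq y\Big)\leq2\exp\Big(-\frac{y^2}{2(\mu w+y)}\Big).
\end{equation}

Let $\pi_\pm$ be the Poisson laws of intensities $e^{\pm\epsilon/2}$ on $(0,\ell]$. For these laws, hypothesis (a) of Lemma \ref{Martingale} is a case of the domination criterion in \cite{GeKu}. We include a short proof.

\begin{lem}\label{Poisson}
Hypotheses (a) and (b) of Lemma \ref{Martingale} hold for every $\delta\geq e^{-\epsilon r/2}$ in each of the following settings:
\begin{itemize}
\item[(I)] $(P,P',\cU,\cV)=(\pi_-,\pi_+,\cS,\cT)$, ordered by inclusion;
\item[(II)] $(P,P',\cU,\cV)=(\pi_+,\pi_-,\cT,\cS)$, ordered by reverse inclusion.
\end{itemize}
\end{lem}

\pf{Poisson}
Let $|\xi|$ be the number of points of $\xi$. The density $dP/dP'$ is proportional to $e^{-\epsilon|\xi|}$ in (I) and to $e^{\epsilon|\xi|}$ in (II). In both settings, a strict increase of $\xi$ divides it by at least $e^\epsilon$. So $\phi\,dP/dP'$ is non-increasing whenever $\phi$ takes values in $[1,e^\epsilon]$. By the Harris--FKG inequality \cite[Theorem 20.4]{LaPe}, square-integrable functions of a Poisson process that are monotone in opposite directions have non-positive covariance. Hence
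\[
P[\phi\,(G-P'G)]=P'\Big[\phi\,\frac{dP}{dP'}\,(G-P'G)\Big]\leq0,
\]
which is (a).

For (b), let $\gamma=\epsilon/2$ and take nested Poisson processes $\xi^-\leq\xi^0\leq\xi^+$ of intensities $e^{-\gamma}$, $1$ and $e^\gamma$, built by independent superposition. Let $\zeta=\zeta(\xi)$ be the infimum of the $z$ at which the inequality defining $\cS$ fails, with $\zeta=\ell$ on $\cS$. Let $Q_-$ be the law of the configuration that equals $\xi^0$ on $(0,\zeta(\xi^0)]$ and $\xi^-$ elsewhere. It is between $\pi_-$ and $\pi_+$ for inclusion. As $\zeta$ is a stopping time, the strong Markov property gives
\[
\frac{dQ_-}{d\pi_-}(\xi)=\exp\big(\gamma\,\xi((0,\zeta])-(1-e^{-\gamma})\zeta\big).
\]
On $\cS^c$ we have $\xi((0,\zeta])\geq(1-\epsilon/6)\zeta+r$. Since $1-e^{-\gamma}\leq\gamma(1-\epsilon/6)$, the density is at least $e^{\gamma r}$ there.

Now read the block from right to left, and define $\zeta'$ in the same way from the inequality defining $\cT$. Let $Q_+$ be the law of the configuration that equals $\xi^0$ on $[\ell-\zeta'(\xi^0),\ell]$ and $\xi^+$ elsewhere. It too is between $\pi_-$ and $\pi_+$, and
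\[
\frac{dQ_+}{d\pi_+}(\xi)=\exp\big((e^\gamma-1)\zeta'-\gamma\,\xi([\ell-\zeta',\ell])\big).
\]
On $\cT^c$ we have $\xi([\ell-\zeta',\ell])\leq(1+\epsilon/6)\zeta'-r$. Since $e^\gamma-1\geq\gamma(1+\epsilon/6)$, this density is at least $e^{\gamma r}$ there. Thus (b) holds with $(Q,Q')=(Q_-,Q_+)$ in (I) and $(Q,Q')=(Q_+,Q_-)$ in (II).
\epf

\begin{thebibliography}{99}
\bibitem{AlDi} D. Aldous and P. Diaconis. Hammersley's interacting particle process and longest increasing subsequences. \emph{Probab. Theory Related Fields} 103 (1995), 199--213.
\bibitem{ABHS} W. S. Arcanjo, R. Baldasso, M. R. Hil\'ario and R. S. dos Santos. Law of large numbers for ballistic random walks in dynamic random environments under lateral decoupling. arXiv:2205.00282.
\bibitem{BDJ} J. Baik, P. Deift and K. Johansson. On the distribution of the length of the longest increasing subsequence of random permutations. \emph{J. Amer. Math. Soc.} 12 (1999), 1119--1178.
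\bibitem{BBS} M. Bal\'azs, O. Busani and T. Sepp\"al\"ainen. Local stationarity of exponential last passage percolation. arXiv:2001.03961.
\bibitem{BHO} R. Baldasso, M. R. Hil\'ario and I. Ornelas. Epidemic phase transitions in the zero-range process. arXiv:2607.22908.
\bibitem{BaTe} R. Baldasso and A. Teixeira. How can a clairvoyant particle escape the exclusion process? \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} 54 (2018), 2177--2202.
\bibitem{CaGr} E. Cator and P. Groeneboom. Hammersley's process with sources and sinks. \emph{Ann. Probab.} 33 (2005), 879--903.
\bibitem{CaPi} E. Cator and L. P. R. Pimentel. On the local fluctuations of last-passage percolation models. arXiv:1311.1349.
\bibitem{CKR} G. Conchon-Kerjan, D. Kious and P.-F. Rodriguez. Sharp threshold for the ballisticity of the random walk on the exclusion process. arXiv:2409.02096.
\bibitem{CKP} G. Conchon-Kerjan and T. Palaniappan. Law of large numbers for a random walk on dynamic environments with drift. arXiv:2605.26869.
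\bibitem{EJS} E. Emrah, C. Janjigian and T. Sepp\"al\"ainen. Optimal-order exit point bounds in exponential last-passage percolation via the coupling technique. \emph{Probab. Math. Phys.} 4 (2023). arXiv:2105.09402.
\bibitem{FeNe} P. L. Ferrari and P. Nejjar. Anomalous shock fluctuations in TASEP and last passage percolation models. arXiv:1306.3336.
\bibitem{GeKu} H.-O. Georgii and T. K\"uneth. Stochastic comparison of point random fields. \emph{J. Appl. Probab.} 34 (1997), 868--881.
\bibitem{Ha} J. M. Hammersley. A few seedlings of research. \emph{Proc. Sixth Berkeley Symp. Math. Statist. Probab.} 1 (1972), 345--394.
\bibitem{HHSST} M. R. Hil\'ario, F. den Hollander, R. S. dos Santos, V. Sidoravicius and A. Teixeira. Random walk on random walks. \emph{Electron. J. Probab.} 20 (2015).
\bibitem{HKT} M. R. Hil\'ario, D. Kious and A. Teixeira. Random walk on the simple symmetric exclusion process. \emph{Comm. Math. Phys.} 379 (2020), 61--101.
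\bibitem{LaPe} G. Last and M. Penrose. \emph{Lectures on the Poisson Process}. Cambridge University Press, 2017.
\bibitem{Mu} S. Muirhead. A sprinkled decoupling inequality for Gaussian processes and applications. \emph{Electron. J. Probab.} 28 (2023), no. 107.
\bibitem{PiVi} L. P. R. Pimentel and R. Viveros. Sprinkled decoupling for Hammersley's process. arXiv:2506.19008.
\bibitem{PoTe} S. Popov and A. Teixeira. Soft local times and decoupling of random interlacements. \emph{J. Eur. Math. Soc.} 17 (2015), 2545--2593.
\bibitem{Ra} E. M. Rains. A mean identity for longest increasing subsequence problems. arXiv:math/0004082.
\bibitem{Sz} A.-S. Sznitman. Decoupling inequalities and interlacement percolation on $G\times\ZZ$. \emph{Invent. Math.} 187 (2012), 645--706.
\end{thebibliography}

\end{document}
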